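\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Uo}{U^{\mathrm{odd}}}
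\newcommand{\nil}{L_0^{\mathrm{nil}}}
\newcommand{\bT}{\overline{T}}
\newcommand{\bW}{\overline{W}}

\title{Flohr's vertex operator algebra and the twisted\\ Haagerup category: a proof from one singular vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans showed that the Virasoro extension $V_k=\bigoplus_{r\ \mathrm{odd}}L(13-6k,h_{r,r})$ is strongly rational at $k=11$, and that $\Rep V_{11}\simeq\mathrm{Sem}\boxtimes\cZ(\sigma_2\cF)$, where $\sigma_2\cF$ is a Galois conjugate of Ostrik's twisted Haagerup category. His proof uses machine computations up to conformal weight $40$ and a bootstrap for an extension of $V_{11}$. We give a proof whose largest Virasoro calculation is a singular vector at level $4$. We cut $V_k$ out of a rank-one lattice vertex algebra, which is then the required extension. The two-point functions of the field of weight $h_{2,2}$ are Laurent polynomials, up to a fixed factor, and a count of their degrees gives $C_2$-cofiniteness, rationality and the simple modules. This part works for every $k\ge3$. As in Evans's proof, the category at $k=11$ is recognised by the classification of Morrison--Peters--Snyder.
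\end{abstract}

\tableofcontents

\section{Introduction}

Evans--Gannon~\cite{EG11} placed the double of the Haagerup subfactor in a family of modular data $\mathcal D^\omega\Hg_{2m+1}$. Non-unitary Galois conjugates of some twisted members of this family were proposed by Gang--Kim~\cite{GK} and Gang--Kim--Lee~\cite{GKL} in the study of three-dimensional S-fold theories. Evans~\cite{Ev} found a vertex operator algebra for these proposals,
\[
V_k=\bigoplus_{r\ \mathrm{odd}}L(c,h_{r,r}),\qquad c=13-6k,
\]
and traced its characters to work of Flohr~\cite{Flohr}. His main theorem says that $V_{11}$ is strongly rational and identifies its module category. The proof solves linear systems in Gram matrices of size up to $6153$ and computes Zhu's algebra from $4534$ relations modulo a prime. It then builds an extension $V_{11}\oplus M_{\chi_3}$ from its structure constants, with an argument on Fuchsian equations to obtain associativity.

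We replace these steps by arguments that can be checked by hand and are uniform in $k$. Write $M_\chi$ for the simple module with character $\chi$. The results are as follows; in (A)--(C), $k\ge3$ is arbitrary.

\begin{enumerate}[label=(\Alph*)]
\item \textbf{The algebra} (\S\ref{sec:alg}). Up to isomorphism, the Virasoro module $V_k$ has exactly one structure of simple vertex operator algebra. The conformal vector and a primary vector of weight $2(k-2)$ generate it strongly.

\item \textbf{Rationality} (\S\S\ref{sec:c2}--\ref{sec:rat}). $V_k$ is strongly rational. It has $2k+2$ simple modules, and their characters and $S$-matrix are the theta-function ones of \S\ref{sec:chars}.

\item \textbf{The extension} (\S\ref{ssec:ext}). Besides $V_k$ there is one simple module of lowest weight $0$, namely $M_{\chi_3}$. Up to isomorphism, $V_k\oplus M_{\chi_3}$ has exactly one structure of simple vertex operator algebra extending $V_k$. It is a connected \'etale algebra in $\Rep V_k$, and its underlying vertex algebra is that of the lattice $\sqrt{2k-4}\,\Z$.

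\item \textbf{The Haagerup point} (\S\ref{sec:k11}). There is a braided equivalence
\[
\Rep V_{11}\simeq\mathrm{Sem}\boxtimes\cZ(\sigma_2\cF).
\]
The generator of the semion category $\mathrm{Sem}$ has dimension $-1$, and $\sigma_2(\zeta_{117})=\zeta_{117}^2$. The category $\cF$ is one of Ostrik's two unitary twisted Haagerup categories, and its centre has the modular data $\mathcal D^2\Hg_3$. As a consequence, \cite[Conjecture~2]{EG14} holds for the near-group categories $\Z_9+9$.
\end{enumerate}

\paragraph{The method.} We study $V_k$ through a field that lies outside it, the primary field $\phi$ of weight $h_{2,2}$. Put $n=k-2$. Multiplied by $(z_1-z_2)^{3n/2}$, a two-point function of $\phi$ becomes a symmetric Laurent polynomial in $(z_1/z_2)^{1/2}$. On the top level of a module, its Taylor coefficients at $z_1=z_2$ record the action of Zhu's algebra, while the level-$4$ singular vector allows only two values for its degree. Comparing these two facts controls Zhu's algebra. Modular invariance then supplies the simple modules, so that no module has to be built from structure constants.

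\paragraph{Relation to earlier work.} Existence in (A), statements (B)--(D) for $k=11$, and strong rationality for $5\le k\le10$ are due to Evans~\cite{Ev}. We keep three of his ideas: the use of McRae's rationality criterion~\cite{McRae}, the use of modular invariance to produce modules, and the route from an \'etale algebra through a near-group category to the classification in~\cite{MPS}. That classification and the existence of $\cF$, which rests on~\cite{EG14}, are published results obtained with computer assistance. We quote them, as~\cite{Ev} does. We use no result of~\cite{Ev}, and we do not recover its auxiliary numerical results, such as the bound on $\dim V_k/C_2(V_k)$.

Evans--Riesen~\cite{ER} have announced realisations of untwisted Haagerup--Izumi centres by extensions of several Virasoro algebras. Our conformal vector~\eqref{eq:T} is the rank-one form of theirs. They too derive $C_2$-cofiniteness from Virasoro singular vectors, and exclude extra modules by a sum of squares. In their outline, the algebra is built by gluing and afterwards recognised in the lattice algebra. Semisimplicity comes from a calculation of extensions of the vacuum module and a rigidity criterion, and Virasoro multiplicities are established before modular transformations are applied. We need none of these three steps. The announcement also reports a companion manuscript~\cite{ER2} on the twisted family, starting from $V_k$. We have seen only the announcement, and claim no priority for the statements with $k\ne11$.

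The field $\phi$ generates Flohr's algebra $\mathcal W(2,3\kappa)$, $\kappa=n/4$, and the use of singular vectors to constrain correlation functions goes back to~\cite{BPZ,FF}.

\section{Notation}\label{sec:not}

Fix $k\ge3$, and put $n=k-2$ and $c=1-6n$. The integer $n(n+4)=k^2-4$ is not a square. So $\sqrt{n+4}/\sqrt n$ is irrational, as is a solution $t$ of $t+t^{-1}=k$. The Kac weights are
\[
h_{r,s}=\tfrac14\big(r^2t-2rs+s^2t^{-1}-n\big),\qquad r,s\ge1,
\]
and $h_{r,s}$ is rational only for $r=s$. Write $L(c,h)$ for the irreducible Virasoro module of lowest weight $h$, and
\[
\cL_r=L(c,h_{r,r}),\qquad h_{r,r}=\tfrac n4(r^2-1).
\]
The \emph{momentum} $p$ of a weight $h$ is defined by $h=p^2-n/4$, with $p\ge0$ when $p$ is real. The Verma module of momentum $p$ has character $q^{p^2}/\eta$. A vector is \emph{singular} if all $L_m$ with $m>0$ kill it. We write $o(a)$ for the weight-preserving mode of $a$, and $\zeta_m=e^{2\pi i/m}$.

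We use two groups of known facts about the Virasoro algebra at irrational $t$.
\begin{enumerate}[label=(V\arabic*)]
\item \cite{FF,IK} A Verma module of rational weight is irreducible unless its momentum is $r\sqrt n/2$ for some $r\ge1$. In that case it has length two, and its proper submodule is the Verma module of momentum $r\sqrt{n+4}/2$. Group these momenta in pairs, and let all other momenta stand alone. A module on which $L_0$ is diagonalisable, with rational eigenvalues that are bounded below and of finite multiplicity, is the direct sum of the corresponding \emph{blocks}. A block with a single momentum is a direct sum of Verma modules.

\item \cite{CJORY} The lower-bounded $C_1$-cofinite $L(c,0)$-modules form a semisimple ribbon category $\mathcal O_c$, whose simple objects are the $L(c,h_{r,s})\cong L(c,h_{r,1})\boxtimes L(c,h_{1,s})$. The fusion rules in each index are those of $\mathfrak{sl}_2$, the index being the dimension. The image of an intertwining operator from two such modules to a lower-bounded module is again in $\mathcal O_c$~\cite{Mi14}.
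\end{enumerate}

The lowest weight vector of $\cL_2$, of weight $3n/4$, is killed by
\begin{equation}\label{eq:null}
L_{-1}^4-2(n+2)L_{-2}L_{-1}^2+n(n+4)L_{-2}^2-2(n-1)L_{-3}L_{-1}-3nL_{-4}.
\end{equation}
To check this, apply $L_1$ and $L_2$ to the corresponding vector of the Verma module. The resulting coefficients of $L_{-1}^3$, $L_{-2}L_{-1}$, $L_{-3}$, $L_{-1}^2$ and $L_{-2}$ are
\begin{gather*}
6n+12-6(n+2),\qquad -2(n+2)(3n+2)+6n(n+4)-8(n-1),\\
3n(n+4)-3n(n-1)-15n,\qquad 27n+24-17(n+2)-10(n-1),\\
-9n(n+2)+9n(n+4)-18n,
\end{gather*}
and all five vanish.

\section{The algebra \texorpdfstring{$V_k$}{Vk}}\label{sec:alg}

\subsection{The lattice model}
Let $(\gamma,\gamma)=n/2$, and let $F_m$ be the Fock space generated by $e^{m\gamma}$. We call $m$ the \emph{charge}. Then
\[
U=\bigoplus_{m\ \mathrm{even}}F_m,\qquad \Uo=\bigoplus_{m\ \mathrm{odd}}F_m
\]
are the simple vertex algebra of the lattice $2\Z\gamma\cong\sqrt{2n}\,\Z$ and one of its modules. For $a\in\Uo$, let $Y(a,z)$ act on $F_m$ as $i^{nm}$ times the usual free-field vertex operator. These are intertwining operators of $U$-modules~\cite{DL}. For $a,b\in\Uo$ they satisfy
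\begin{equation}\label{eq:assoc}
Y(a,z_1)Y(b,z_2)=\pm Y\big(Y(a,z_1-z_2)b,z_2\big)
\end{equation}
in matrix coefficients, where both sides converge. The sign is $+$ on $U$ and $(-1)^n$ on $\Uo$. If $u^{3n/2}Y(a,u)b\in U[[u]]$, then also
\begin{equation}\label{eq:loc}
(z_1-z_2)^{3n/2}\,Y(a,z_1)Y(b,z_2)=(z_2-z_1)^{3n/2}\,Y(b,z_2)Y(a,z_1).
\end{equation}
No phase appears here, because $i^{n(m'-m)}(-1)^{n(3+mm')/2}=1$ for odd charges $m,m'$.

The shifted conformal vector $T^0=\frac1n\gamma(-1)^2\one+\gamma(-2)\one$ has central charge $c$ and gives $e^{m\gamma}$ the weight $\frac n4m(m-2)$. Under its modes $L^0_m$, the space $F_1$ is the irreducible Verma module of momentum $0$. For $r\ge1$, the space $F_{1+r}$ is the Verma module of weight $h_{r,r}$, and $F_{1-r}$ is its contragredient~\cite{FF},~\cite[Chapter~8]{IK}.

The vector $\varepsilon=e^{2\gamma}$ is primary of weight $0$. If $Y(\varepsilon,z)=\sum_m\varepsilon_mz^{-m}$, then the $\varepsilon_m$ commute and $[L^0_m,\varepsilon_l]=-(m+l)\varepsilon_{m+l}$. Put
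\begin{equation}\label{eq:T}
T=T^0+(L^0_{-1})^2\varepsilon,\qquad\text{with modes}\qquad L_m=L_m^0+m(m+1)\varepsilon_m .
\end{equation}
Since $m(m+1)-l(l+1)=(m-l)(m+l+1)$, the $L_m$ obey the Virasoro relations with central charge $c$. Moreover $L_0=L_0^0$ and $L_{-1}=L^0_{-1}$. So $T$ is a conformal vector of $U$, and it is the one we use from now on.

\begin{lemma}\label{lem:sub}
For each $r\ge1$, exactly one Virasoro submodule of $U\oplus\Uo$ is isomorphic to $\cL_r$. It lies in charges $\ge1-r$, and its lowest weight vector is $v_r=e^{(1-r)\gamma}+(\text{terms of higher charge})$. The sum of these submodules is closed under $Y$.
\end{lemma}

\begin{proof}
The spaces $\bigoplus_{m'\ge m}F_{m'}$ are submodules, and the successive quotients are the $F_m$ with the action of $T^0$. So the block of $h_{r,r}$ lies in charges $\ge1-r$, and has a submodule $F_{1+r}$ with quotient $F_{1-r}$. Its lowest weight space is two-dimensional.

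Apply to this space the operator that creates the level-$r^2$ singular vector of the Verma module. The image vanishes in $F_{1-r}$, so it lies in the line of level-$r^2$ singular vectors of $F_{1+r}$. The operator is nonzero on the lowest weight vector of $F_{1+r}$. Hence its kernel is a line, spanned by a vector $v_r$ of the stated form, and these are the only vectors of weight $h_{r,r}$ that generate a copy of $\cL_r$.

By (V2), the products of elements of $\cL_r$ and $\cL_s$ span a sum of modules $L(c,h_{r',s'})$. All weights in $U\oplus\Uo$ are rational, so $r'=s'$.
\end{proof}

We obtain a vertex operator subalgebra and a module for it,
\[
V=\bigoplus_{r\ \mathrm{odd}}\cL_r\subset U,\qquad J=\bigoplus_{r\ \mathrm{even}}\cL_r\subset\Uo .
\]
Put $\phi=v_2\in J$ and $W=v_3\in V$. Their weights are $3n/4$ and $2n$.

\subsection{Two-point functions}
Write
\[
\phi(z)=Y(\phi,z)=\sum_{j\in\frac12\Z}\phi[j]\,z^{-j},\qquad B(u)=u^{3n/2}\phi(u)\phi=\sum_{i\ge0}B_iu^i .
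\]
The mode $\phi[j]$ raises weights by $3n/4-j$, and $B_i\in V$ has weight $i$. Thus $B_i\in\cL_1$ for $i<2n$. The component of charge $-2$ shows that
\begin{equation}\label{eq:B2n}
B_{2n}\in\C^\times W+\cL_1 .
\end{equation}
For a homogeneous vector $v$ in $U$ or $\Uo$, and a functional $v'$ on its weight space, define $G=G_{v',v}$ by
\begin{equation}\label{eq:G}
G(z_1/z_2)=(z_1-z_2)^{3n/2}\,\langle v',\phi(z_1)\phi(z_2)v\rangle .
\end{equation}
Its \emph{degree} is its largest exponent, that is, the largest $j$ with $\langle v',\phi(z)\phi[j]v\rangle\ne0$. Equations~\eqref{eq:loc} and~\eqref{eq:assoc} give the following.
\begin{enumerate}[label=(G\arabic*)]
\item $G$ is a Laurent polynomial in $z^{1/2}$, and $G(z)=G(z^{-1})$. So a nonzero $G$ has degree $\ge0$. If its exponents are congruent modulo $\Z$, as they are here, it vanishes at $z=1$ to order at most $2\deg G$.
\item $G(1+u)=\pm\sum_i\langle v',o(B_i)v\rangle u^i$.
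\item A graded subspace is stable under all $\phi[j']\phi[j]$ if and only if it is stable under the modes of all $B_i$.
\end{enumerate}

The term added to $T^0$ in~\eqref{eq:T} is needed for the next lemma.

\begin{lemma}\label{lem:key}
Up to nonzero scalars,
\[
\phi[n/2]\,e^\gamma=\one+2\varepsilon,\qquad \phi[n](\one+2\varepsilon)=e^\gamma,\qquad\phi[n]\one=0 .
\]
If $\langle v',v\rangle\ne0$, then $G_{v',v}$ has degree $n/2$ for $v=e^\gamma$, and degree $n$ for $v=\one+2\varepsilon$. Moreover $B_0\ne0$.
\end{lemma}

\begin{proof}
There are no negative weights in $U$. The space $U_0$ has basis $\one,\varepsilon$, and $U_1$ has basis $\gamma(-1)\one,L_{-1}\varepsilon$. From $L_1=L_1^0+2\varepsilon_1$ we get
\[
L_1\gamma(-1)\one=-n(\one+2\varepsilon),\qquad L_1L_{-1}\varepsilon=0 .
\]
Write $\phi(z)e^\gamma=z^{-n/2}(w_0+w_1z+\cdots)$ with $w_i\in U_i$. The term $e^{-\gamma}$ of $\phi$ gives $w_0$ a nonzero component of charge $0$. As $[L_1,\phi(z)]=(z^2\partial_z+\frac{3n}2z)\phi(z)$, we have $nw_0=L_1w_1$. This proves the first formula.

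The least weight of $\Uo$ is $-n/4$, and $e^\gamma$ spans that weight space. So $\phi[n]\varepsilon$ is a multiple of $e^\gamma$, and the term $e^{-\gamma}$ of $\phi$ makes it nonzero. Also $\phi(z)\one$ is regular at $0$. This proves the other two formulas. Higher modes of $\phi$ kill $e^\gamma$ and $\one+2\varepsilon$ for weight reasons, so the degrees follow.

An intertwining operator between irreducible Virasoro modules is determined by its coefficient on the lowest weight vectors. So if $B_0=0$, then $B_i=0$ for all $i<2n$. By (G2), the function of degree $n/2$ just found would vanish to order $2n$ at $z=1$, contrary to (G1).
\end{proof}

From now on $\phi$ is rescaled so that $B_0=\one$.

\begin{theorem}\label{thm:exist}
$V$ is simple and self-contragredient, and is strongly generated by $T$ and $W$. With bars denoting classes modulo $C_2(V)$, and $x=[T]$, $y=[W]$ in Zhu's algebra,
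\[
V/C_2(V)=\C[\bT]+\C[\bT]\,\bW,\qquad A(V)=\C[x]+\C[x]\,y .
\]
In particular $A(V)$ is commutative.
\end{theorem}

\begin{proof}
\emph{Simplicity.} Let $r\ge2$ and $\langle v',v_r\rangle=1$. By (G2), $G_{v',v_r}(1)\ne0$, so $\phi[j]v_r\ne0$ for some $j\ge0$ by (G1). This vector lies in $\cL_{r-1}\oplus\cL_{r+1}$ by (V2), and its weight is at most $h_{r,r}+3n/4<h_{r+1,r+1}$. So the Virasoro submodule $\sum_j\phi[j]\cL_r$ contains $\cL_{r-1}$. By (G3), an ideal of $V$ that contains $\cL_r$, $r\ge3$, contains $\cL_{r-2}$. Every nonzero ideal contains some $\cL_r$, and therefore contains $\one$. Since $V_0=\C\one$ and $V_1=0$, the simple algebra $V$ is self-contragredient~\cite{Li}.

\emph{Generation.} The series $Y(W,z)v_r$ has a nonzero component of charge $-1-r$, and hence a nonzero component in $\cL_{r+2}$. So $T$ and $W$ generate $V$. For $j\ge-1$, the vector $W_{(j)}W$ has weight at most $4n<h_{5,5}$, so it lies in $\cL_1\oplus\cL_3$; this observation is Flohr's. The operator products of $T$ and $W$ therefore close on their normally ordered polynomials, which implies strong generation. Finally, the image of $\cL_1\oplus\cL_3$ is $\C[\bT]+\C[\bT]\bW$ in $V/C_2(V)$, and is $\C[x]+\C[x]y$ in $A(V)$. It contains $\bW^2$, respectively $y^2$, and $x$ is central.
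\end{proof}

\subsection{Uniqueness}
The next result shows that $V$ is the algebra $V_k$ constructed by gluing in~\cite{Ev}. It is not used elsewhere.

\begin{proposition}\label{prop:unique}
Every simple vertex operator algebra $\tilde V$ with Virasoro decomposition $\bigoplus_{r\ \mathrm{odd}}\cL_r$ is isomorphic to $V$.
\end{proposition}

\begin{proof}
By~\cite{Li}, $\tilde V$ has a nondegenerate invariant form. So we can scale the lowest weight vector $W$ of $\cL_3$ to have $W_{(4n-1)}W=\one$. Let $CW$ be the $\cL_3$-component of $W_{(2n-1)}W$.

Let $r\ge3$ be odd. By (V2), $\mathcal O_c$ is monoidally the product of its two $\mathfrak{sl}_2$-type subcategories, so
\[
\Hom(\cL_3\boxtimes\cL_3\boxtimes\cL_r,\cL_r)=H\otimes H',\qquad H\cong\operatorname{End}\big(L(c,h_{3,1})\boxtimes L(c,h_{r,1})\big),
\]
and similarly for $H'$. The space $H$ has two bases. The projections $e_s$, $s\in\{r-2,r,r+2\}$, correspond to fusing the last two factors first. A basis $f_s$, $s\in\{1,3,5\}$, corresponds to fusing the first two factors first, and we take $f_1=\mathrm{id}=\sum_se_s$. Taking traces, the $f_1$-coordinate of $e_s$ is $d_s/d_3d_r$, where $d_s=\dim L(c,h_{s,1})\ne0$.

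Only diagonal Kac weights occur in $\tilde V$. So associativity of its product takes the form
\[
\sum_sa_s\,e_s\otimes e_s'=\sum_sb_s\,f_s\otimes f_s' ,
\]
where $b_1\ne0$ is fixed by the scaling of $W$. The $f_1$-coordinate in the first factor gives $a_s=b_1d_3d_r/d_s$. Since $a_{r+2}\ne0$, the vectors $T$ and $W$ generate $\tilde V$. For $r=s=3$, the coefficient $a_3$ is a fixed multiple of $C^2$, so $C^2$ is independent of $\tilde V$.

After a possible change $W\mapsto-W$, the algebras $V$ and $\tilde V$ have the same singular operator products of $T$ and $W$. The subalgebra of $V\times\tilde V$ generated by $(T,T)$ and $(W,W)$ is then strongly generated by them. Its weight-$0$ space is one-dimensional, so it has a unique simple quotient. Both $V$ and $\tilde V$ are such quotients.
\end{proof}

\section{Characters and modular data}\label{sec:chars}

Put $\Lambda_{a,N}=\eta^{-1}\sum_{m\in\Z}q^{(a+2Nm)^2/4N}$. Flohr's $2k+2$ characters~\cite{Flohr} are
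\begin{align*}
\chi_0&=\tfrac12(\Lambda_{n,n}-\Lambda_{n+4,n+4}),&\chi_1&=\tfrac12(\Lambda_{0,n}-\Lambda_{0,n+4}),\\
\chi_3&=\tfrac12(\Lambda_{n,n}+\Lambda_{n+4,n+4}),&\chi_2&=\tfrac12(\Lambda_{0,n}+\Lambda_{0,n+4}),
\end{align*}
together with $\Lambda_{\alpha,n}$ for $0<\alpha<n$ and $\Lambda_{\beta,n+4}$ for $0<\beta<n+4$. By (V1) and the definitions,
\begin{equation}\label{eq:chars}
\ch V=\chi_0,\qquad\ch J=\chi_1,\qquad\ch U=\chi_0+\chi_3,\qquad\ch\Uo=\chi_1+\chi_2 .
\end{equation}

Divide the non-negative elements of $\frac1{2\sqrt n}\Z\cup\frac1{2\sqrt{n+4}}\Z$ into \emph{classes}:
\[
P_*=\tfrac{\sqrt n}2\Z_{\ge0}\cup\tfrac{\sqrt{n+4}}2\Z_{\ge0},\qquad
P_{a,N}=\Big\{\frac{|a+2Nm|}{2\sqrt N}:m\in\Z\Big\},
\]
where $N\in\{n,n+4\}$ and $0<a<N$. These are disjoint because $\sqrt{n+4}/\sqrt n$ is irrational. For the same reason, no two of the series $\eta\Lambda_{a,N}$ with $0\le a\le N$ share a nonzero exponent. So the $2k+2$ characters are linearly independent.

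Put $s=(2n)^{-1/2}$, $s'=(2n+8)^{-1/2}$ and $s_\pm=\frac12(s\pm s')$. Poisson summation gives $\Lambda_{a,N}(-1/\tau)=(2N)^{-1/2}\sum_{b\bmod2N}e^{-\pi iab/N}\Lambda_{b,N}(\tau)$. In the order $\chi_0,\chi_1,\chi_2,\chi_3,\Lambda_{\alpha,n},\Lambda_{\beta,n+4}$, the matrix of $\tau\mapsto-1/\tau$ is therefore
\begin{equation}\label{eq:S}
S_\theta=\begin{pmatrix}
(-1)^ns_+&s_+&s_-&(-1)^ns_-&(-1)^{\alpha'}s&-(-1)^{\beta'}s'\\
s_+&s_+&s_-&s_-&s&-s'\\
s_-&s_-&s_+&s_+&s&s'\\
(-1)^ns_-&s_-&s_+&(-1)^ns_+&(-1)^{\alpha'}s&(-1)^{\beta'}s'\\
(-1)^\alpha s&s&s&(-1)^\alpha s&2s\cos\frac{\pi\alpha\alpha'}n&0\\
-(-1)^\beta s'&-s'&s'&(-1)^\beta s'&0&2s'\cos\frac{\pi\beta\beta'}{n+4}
\end{pmatrix}.
\end{equation}
It is real and symmetric, and $S_\theta^2=1$ because $\tau\mapsto-1/\tau$ is an involution.

\section{\texorpdfstring{$C_2$}{C2}-cofiniteness}\label{sec:c2}

If $\phi$ belonged to $V$, the next lemma would follow from the definition of $C_2(V)$. It plays the role of Miyamoto's theorem on cyclic orbifolds~\cite{Mi15}, but has a short direct proof.

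\begin{lemma}\label{lem:poly}
$B_i\in C_2(V)$ for all sufficiently large $i$.
\end{lemma}

\begin{proof}
Consider
\[
H(z_1,z_2,z_3,z_4)=\prod_{i<j}(z_i-z_j)^{3n/2}\;\phi(z_1)\phi(z_2)\phi(z_3)\phi(z_4)\one .
\]
It is symmetric by~\eqref{eq:loc} and is a power series in $z_4$, so it lies in $V[[z_1,\dots,z_4]]$. Its class $\overline H$ modulo $C_2(V)$ is translation invariant, because $L_{-1}V\subset C_2(V)$. By~\eqref{eq:assoc},
\begin{equation}\label{eq:H}
H(z+u,z,w,0)=\big[z(z+u)(z-w)(z+u-w)\big]^{3n/2}\;Y(B(u),z)B(w),
\end{equation}
where the first factor is expanded in $z^{6n}\C[[u/z,w/z]]$. For $a,b\in V$, the series $Y(a,z)b$ has no positive powers of $z$ modulo $C_2(V)$. Hence $(\partial_1+\partial_2)^{6n+1}\overline H=0$.

By symmetry, the same holds for every $\partial_i+\partial_j$ with $i\ne j$. These operators commute, and
\[
2\partial_1=(\partial_1+\partial_2)+(\partial_1+\partial_3)-(\partial_2+\partial_3).
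\]
So a power of each $\partial_i$ kills $\overline H$, which is therefore a polynomial. At $w=0$, equation~\eqref{eq:H} gives $\overline H(z+u,z,0,0)=z^{3n}(z+u)^{3n}\,\overline B(u)$. Thus $\overline B$ is a polynomial.
\end{proof}

\begin{theorem}\label{thm:c2}
$V$ is $C_2$-cofinite.
\end{theorem}

\begin{proof}
On $V/C_2(V)$, the operator $L_{-2}$ acts as $\bT$ and the other $L_{-m}$, $m\ge1$, act as $0$. As $\phi$ is primary, for $a\in J$ we have
\[
\phi(u)L_{-m}a\equiv\Big(\delta_{m,2}\bT-u^{1-m}\partial_u+\tfrac{3n}4(m-1)u^{-m}\Big)\phi(u)a\pmod{C_2(V)} .
\]
Apply $\phi(u)$ to the relation~\eqref{eq:null} for $\phi$. The result is a differential equation for $u^{-3n/2}\overline B(u)$ with coefficients in $\C[\bT]$. Each of its terms lowers the power of $u$, except for $n(n+4)\bT^2$. Hence
\[
\bT^2\,\overline B_i\in\sum_{i'>i}\C[\bT]\,\overline B_{i'}\qquad\text{for all }i .
\]
By Lemma~\ref{lem:poly} and descending induction, a power of $\bT$ kills $\overline B_0=1$. So $\bT$ is nilpotent, and $V/C_2(V)$ is finite-dimensional by Theorem~\ref{thm:exist}.
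\end{proof}

\section{Zhu's algebra}\label{sec:zhu}

In this section a \emph{module} is a grading-restricted generalised $V$-module. Weights are generalised eigenvalues, and the nilpotent part $\nil$ of $L_0$ is a module endomorphism. By Theorem~\ref{thm:c2} and~\cite{Hu09,HLZ}, modules form a braided tensor category with right exact tensor product. Also $A(V)$ is finite-dimensional, and each finite-dimensional $A(V)$-module on which $x$ has a single eigenvalue is the top level of a module~\cite{Zhu}.

\subsection{The action of \texorpdfstring{$\phi$}{phi} on modules}
Write $JM=J\boxtimes M$. Evaluating the canonical intertwining operator at $\phi$ gives a field $\phi(z)$ from $M$ to $JM$. The next lemma collects standard properties of simple currents; compare~\cite{McR20}.

\begin{lemma}\label{lem:J}
We have $J\boxtimes J\cong V$, so that $\phi(z)$ also maps $JM$ to $M$. On every module, $\phi(z)=\sum_{j\in\frac12\Z}\phi[j]z^{-j}$, and the $\phi[j]$ commute with $\nil$. Statements \textup{(G1)--(G3)} hold on every module, and $\phi(z)v=0$ only for $v=0$.
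\end{lemma}

\begin{proof}
The operator $Y$ induces a surjection $\mu\colon J\boxtimes J\to V$. By~\eqref{eq:assoc}, $\mu\boxtimes1=\pm1\boxtimes\mu$ on $J^{\boxtimes3}$, and so $\mu\boxtimes1\boxtimes1=1\boxtimes1\boxtimes\mu$ on $J^{\boxtimes4}$. Compose this with $\iota\boxtimes1\boxtimes1$, where $\iota$ is the inclusion of $\ker\mu$. We get $\iota\circ(1_{\ker\mu}\boxtimes\mu)=0$. The second map is surjective by right exactness, so $\iota=0$.

Since $J$ is invertible, the double braiding of $J$ with $M$ is $1\boxtimes m$ for an automorphism $m$ of $M$. The hexagon axiom and $J\boxtimes J\cong V$ give $m^2=1$. So the monodromy of $\phi(z)$ about $0$ has order at most two. This excludes logarithms and puts the exponents in $\frac12\Z$. Then $[L_0,\phi[j]]=(3n/4-j)\phi[j]$, so $\phi[j]$ commutes with $\nil$.

Equation~\eqref{eq:assoc} holds on $M$, with sign $+$, by the definition of the associativity isomorphism. This gives (G2) and (G3). It also gives the last assertion, since $B_0=\one$.

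For (G1) we may assume $m=\pm1$, so that the exponents lie in one coset $j+\Z$. The function $z^{-j}G(z)$ continues analytically along all paths in $\C\setminus\{0,1\}$~\cite{HLZ}. It is meromorphic at $\infty$, and holomorphic at $1$ by (G2), so it is single-valued. Skew-symmetry reads $B(u)=e^{uL_{-1}}B(-u)$, and gives $G(z)=G(z^{-1})$ near $1$. Hence $z^{-j}G$ is also meromorphic at $0$, and is a Laurent polynomial.
\end{proof}

\begin{lemma}\label{lem:fus}
Let $E\ne0$ be an $L_0$-stable space of singular vectors of weight $h=p^2-n/4$ in a module $M$. Let $K\subset JM$ be the Virasoro submodule generated by all $\phi[j]E$, and put $K_{\mathrm d}=\sum_{m>0}L_{-m}K$.
\begin{enumerate}
\item We have $p\in\frac1{2\sqrt N}\Z$ for some $N\in\{n,n+4\}$. Define
\[
(j_+,j_-)=\begin{cases}
\big(\frac n2+p\sqrt N,\ \frac n2-p\sqrt N\big)&p>0,\ N=n,\\[2pt]
\big(\frac n2-1+p\sqrt N,\ \frac n2-1-p\sqrt N\big)&p>0,\ N=n+4,\\[2pt]
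\big(\frac n2,\ \frac n2-1\big)&p=0 .
\end{cases}
\]
\item $K$ is generated under the $L_{-m}$, $m>0$, by $\phi[j_+]E$ and $\phi[j_-]E$. For $p>0$, the space $\phi[j_\pm]E$ has momentum $|p\mp\sqrt N/2|$.
\item $\nil\phi[j_\pm]E\subset K_{\mathrm d}$.
\item Let $v\in E$ be an $L_0$-eigenvector, and let $v'$ be a singular vector of weight $h$ in the contragredient of $M$. If $G_{v',v}\ne0$, its exponents lie in $j_++\Z$ and its degree is $j_+$ or $j_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the $\phi[j]E$ is stable under the $L_m$ with $m\ge0$, so it maps onto $K/K_{\mathrm d}$. Let $\mathcal Y$ be the canonical intertwining operator. For $a\in\cL_2$, $v\in E$ and $m\ge1$, the Jacobi identity gives
\[
\mathcal Y(L_{-m}a,z)v\equiv(-z)^{-m}\big(-z\partial_z\mathcal Y(a,z)v+(m-1)\mathcal Y(a,z)L_0v\big)\pmod{K_{\mathrm d}} .
\]
So applying $L_{-m}$ to a descendant of $\phi$ of level $l$ contributes a factor $(-1)^m(j+l+(m-1)L_0)$ to the term in $\phi[j]$. By~\eqref{eq:null}, $\phi[j]\,Q(j,L_0)E\subset K_{\mathrm d}$, where
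\begin{align*}
Q(j,h)={}&j(j+1)(j+2)(j+3)-2(n+2)(h+j+2)j(j+1)\\
&+n(n+4)(h+j+2)(h+j)-2(n-1)(2h+j+1)j-3n(3h+j)\\
={}&\Big(\big(j-\tfrac n2\big)^2-np^2\Big)\Big(\big(j-\tfrac n2+1\big)^2-(n+4)p^2\Big).
\end{align*}

If $Q(j,h)\ne0$, it follows that $\phi[j]E\subset K_{\mathrm d}$. But $K\ne0$ by Lemma~\ref{lem:J}, and its weights are bounded below, so $K\ne K_{\mathrm d}$. Hence $Q(\cdot,h)$ has a root in $\frac12\Z$. This proves (1). As $\sqrt{n+4}/\sqrt n$ is irrational, the roots in $\frac12\Z$ are exactly $j_+$ and $j_-$, and (2) follows.

The same irrationality shows that the two factors of $Q(j_\pm,h)$ do not both vanish. Each is linear in $h$. So $Q(j_\pm,L_0)$ acts on $E$ as $\nil$ times an invertible operator, which proves (3).

For (4), take $E=\C v$. The assertion on exponents follows from (2), since $j_+-j_-\in\Z$. The vectors $a\in K$ with $\langle v',\phi(z)a\rangle=0$ form a subspace stable under the $L_{-m}$, $m>0$, because $v'$ is singular and $\phi$ is primary. If the degree is not $j_+$, this subspace contains $\phi[j_+]v$, and hence every $\phi[j]v$ with $j>j_-$. If the degree is not $j_-$ either, the subspace is all of $K$, and $G_{v',v}=0$.
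\end{proof}

\subsection{Semisimplicity}

\begin{lemma}\label{lem:fibre}
The algebra $A(V)/(x-h)$ has dimension at most $1$ for $h\ne0$, and $A(V)/(x)\cong\C^2$.
\end{lemma}

\begin{proof}
Realise $E=A(V)/(x-h)$ as the top level of a module, and let $v\in E$ be the class of $1$. By Theorem~\ref{thm:exist}, $v$ and $yv$ span $E$. Suppose that they are independent, and let $G_1,G_2$ be the functions $G_{v',v}$ for the two elements $v'$ of the dual basis. Zero modes of $\cL_1$ act on $E$ as scalars. So by (G2) and~\eqref{eq:B2n}, $G_1(1)\ne0$, while $G_2$ vanishes at $1$ to order exactly $2n$.

By (G1) and Lemma~\ref{lem:fus}(4), $j_+\ge\deg G_2\ge n$. Some nonzero combination of $G_1$ and $G_2$ has degree less than $j_+$, so $j_-\ge0$. By Lemma~\ref{lem:fus}(1), $j_++j_-\le n$, with equality only in the first case listed there. Thus $j_+=n$ and $p=\sqrt n/2$, that is, $h=0$.

The algebra $A(V)/(x)$ acts on $U_0$. By Lemma~\ref{lem:key}, the operator $\phi[n/2]\phi[n]$ on $U_0$ is a nonzero multiple of the projection onto $\C(\one+2\varepsilon)$ along $\C\one$. It is the leading coefficient of the matrix-valued function $G$, hence a combination of its Taylor coefficients at $1$. By (G2), it lies in the image of $A(V)$. So $A(V)/(x)$, which has dimension at most $2$, maps onto $\C^2$.
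\end{proof}

\begin{theorem}\label{thm:zhu}
$A(V)$ is semisimple.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibre}, it is enough to show that $x$ acts semisimply on $A(V)$. Realise a generalised eigenspace $E$ of $x$ as the top level of a module, and apply Lemma~\ref{lem:fus}. We must show that $\nil E=0$.

Let $K_+$ be the Virasoro submodule generated by $\phi[j_+]E$. All weights of $K_{\mathrm d}$ exceed that of $\phi[j_+]E$, so $\nil\phi[j_+]E=0$ by part~(3). Thus $\nil K_+=0$, and $K_+$ is a quotient of a sum of copies of one Verma module.

\emph{The case $p>0$.} Below the weight of $\phi[j_-]E$, the modules $K$ and $K_+$ agree. So the vectors of $\nil\phi[j_-]E$ are singular, and by part~(3) they lie in $K_+$. The momenta $|p\mp\sqrt N/2|$ of $\phi[j_\pm]E$ both lie in $\Q\sqrt N$, so they are not one of the pairs in (V1). These singular vectors therefore vanish. Hence $\nil K=0$, so $\phi(z)\nil E=0$, and $\nil E=0$ by Lemma~\ref{lem:J}.

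\emph{The case $p=0$.} Suppose that $\nil E$ contains an $L_0$-eigenvector $v\ne0$, and take $v'$ with $\langle v',v\rangle=1$. Then $\phi[j_+]v=0$, so $G_{v',v}$ has degree less than $j_+=n/2$. By Lemma~\ref{lem:fibre}, $\C v\cong\C e^\gamma$ as $A(V)$-modules. By (G2), these two vectors have the same two-point function up to sign, and its degree is $n/2$ by Lemma~\ref{lem:key}. This is a contradiction.
\end{proof}

\section{Rationality, simple modules and modular data}\label{sec:rat}

\subsection{The simple modules}
McRae~\cite{McRae} proved that a simple, self-contragredient, $C_2$-cofinite vertex operator algebra with no negative weights is rational if its Zhu algebra is semisimple. Theorems~\ref{thm:exist}, \ref{thm:c2} and~\ref{thm:zhu} therefore give the following.

\begin{theorem}\label{thm:rat}
For every $k\ge3$, $V$ is strongly rational.
\end{theorem}

By~\cite{Zhu,Hu08}, $\Rep V$ is a modular tensor category, and the characters transform under $\tau\mapsto-1/\tau$ by a symmetric matrix $S$ that satisfies Verlinde's formula. Moreover $\sum_MS_{V,M}^2=1$, and $S_{V,M}/S_{V,V}$ is the dimension of $M$, which is real and nonzero~\cite{ENO}.

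Every simple module has a one-dimensional top level. By Lemma~\ref{lem:fibre}, it is determined by its lowest weight $h$ unless $h=0$. For $h=0$ there are two: $V$, and a module $X$ with top level $\C(\one+2\varepsilon)$.

\begin{lemma}\label{lem:class}
The momenta of the Virasoro composition factors of a simple module all lie in one class. The simple modules of class $P_*$ are $V$, $J$, $JX$ and $X$, with characters $\chi_0$, $\chi_1$, $\chi_2$ and $\chi_3$.
\end{lemma}

\begin{proof}
Let $M$ be simple. Each nonzero block of $M$ contains a singular vector, so it belongs to a class by Lemma~\ref{lem:fus}(1). Let $M^{a,N}$ be the sum of the blocks of class $P_{a,N}$. It is a sum of irreducible Verma modules. By Lemma~\ref{lem:fus}(2), the $\phi[j]$ map $M^{a,N}$ to $(JM)^{N-a,N}$ and back. By (G3) and~\eqref{eq:B2n}, $M^{a,N}$ is a $V$-submodule, so it is $0$ or $M$. This proves the first assertion. It also shows that $M$ has class $P_*$ if and only if $JM$ does.

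Let $M$ have class $P_*$. Exchanging $M$ and $JM$ if necessary, assume that the lowest weight of $JM$ is not below that of $M$. The two-point function on the top level of $M$ then has degree $j$ with $0\le j\le3n/4$. By Lemma~\ref{lem:fus}(4), the momentum of the top level satisfies
\[
p\sqrt n=\big|j-\tfrac n2\big|\le\tfrac n2\qquad\text{or}\qquad p\sqrt{n+4}=\big|j-\tfrac n2+1\big|<\tfrac{n+4}2 .
\]
As $p\in P_*$, it is $0$ or $\sqrt n/2$. So the lowest weight of $M$ is $-n/4$ or $0$. The two-point function on the top level of $X$ has degree $n$ by Lemma~\ref{lem:key}. Hence $JX$ contains the weight $-n/4$, the least that Lemma~\ref{lem:fus}(1) allows. So the simple modules of class $P_*$ are exactly $V$, $J$, $X$ and $JX$.

Both $U$ and $\Uo$ are sums of these four modules. By Lemma~\ref{lem:sub}, $V$ and $J$ each occur once in $U\oplus\Uo$. The weight $-n/4$ occurs once, in $\Uo$, so the same holds for $JX$. The Virasoro composition factor $\cL_1$ does not occur in $\Uo$, so neither does $X$. Finally $\dim U_0=2$. Thus
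\begin{equation}\label{eq:U}
U=V\oplus X,\qquad\Uo=J\oplus JX,
\end{equation}
and~\eqref{eq:chars} gives the characters.
\end{proof}

\begin{theorem}\label{thm:mod}
$V$ has exactly $2k+2$ simple modules. Their characters are those of \S\ref{sec:chars}, and $S=S_\theta$.
\end{theorem}

\begin{proof}
Compare, class by class, the two expansions
\[
\sum_MS_{V,M}\ch M(\tau)=\chi_0(-1/\tau)=\sum_\chi(S_\theta)_{\chi_0,\chi}\,\chi(\tau).
\]
For the class $P_*$, Lemma~\ref{lem:class} and linear independence show that the four coefficients agree. For the class $P_{a,N}$ we get
\begin{equation}\label{eq:class}
\sum_{M\text{ of class }P_{a,N}}S_{V,M}\ch M=(S_\theta)_{\chi_0,\Lambda_{a,N}}\,\Lambda_{a,N}\ne0 .
\end{equation}
The right side involves the least momentum $a/2\sqrt N$ of the class. So there is a simple module $M_{a,N}$ whose top level has this momentum. It is unique, and the leading coefficients give $S_{V,M_{a,N}}=(S_\theta)_{\chi_0,\Lambda_{a,N}}$.

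Since $S_\theta$ is orthogonal, the modules found so far contribute $1$ to $\sum_MS_{V,M}^2=1$. Any further module would add a positive term, so there is none. Now~\eqref{eq:class} gives $\ch M_{a,N}=\Lambda_{a,N}$. The characters are linearly independent, so $S=S_\theta$.
\end{proof}

\subsection{The extension \texorpdfstring{$V\oplus X$}{V+X}}\label{ssec:ext}
Since $S^2=1$, all simple modules are self-dual.

\begin{lemma}\label{lem:ver}
The module $X$ occurs once in $X\boxtimes X$, and $M_{\beta,n+4}$ does not occur in $X\boxtimes M_{\beta,n+4}$.
\end{lemma}

\begin{proof}
By Verlinde's formula, $M$ occurs in $X\boxtimes M$ with multiplicity $\sum_ZS_{M,Z}^2\lambda_Z$, where $\lambda_Z=S_{X,Z}/S_{V,Z}$. On the six types of column in~\eqref{eq:S}, $\lambda_Z$ equals $s_-/s_+$, $s_-/s_+$, $s_+/s_-$, $s_+/s_-$, $1$ and $-1$. Note that $s_+s_-=\frac14(s^2-s'^2)=2s^2s'^2$. For $M=X$ the sum is
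\[
\frac{2(s_+^4+s_-^4)}{s_+s_-}+(n-1)s^2-(n+3)s'^2=1+ns^2-(n+4)s'^2=1 .
\]
For $M=M_{\beta,n+4}$ it is
\[
-1+\sum_ZS_{M,Z}^2(1+\lambda_Z)=-1+\frac{2s'^2(s_++s_-)^2}{s_+s_-}=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:U}
Up to isomorphism, $U$ is the only simple vertex operator algebra structure on $V\oplus X$ that extends $V$. It is a connected \'etale algebra in $\Rep V$.
\end{theorem}

\begin{proof}
Existence is~\eqref{eq:U}. By~\cite{HKL}, extensions of $V$ correspond to commutative algebras in $\Rep V$ with trivial twist. Such an algebra is separable if it is connected, simple and of nonzero dimension~\cite[Lemma~1.20, \S3]{KO}. Here $\dim U=1+s_-/s_+\ne0$, so $U$ is \'etale.

By Lemma~\ref{lem:ver}, the product of any extension is $\lambda e+\mu m$ on $X\boxtimes X$, where $\lambda,\mu\in\C$ and $e\colon X\boxtimes X\to V$, $m\colon X\boxtimes X\to X$ are fixed nonzero maps. Associativity requires
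\[
\lambda\,(e\boxtimes1-1\boxtimes e)=\mu^2\big(m(1\boxtimes m)-m(m\boxtimes1)\big).
\]
If $e\boxtimes1=1\boxtimes e$, the first paragraph of the proof of Lemma~\ref{lem:J} would give $X\boxtimes X\cong V$, which is false. So $\mu$ determines $\lambda$. If $\mu=0$, then $\lambda=0$ and $X$ is an ideal. Otherwise we can rescale $X$ so that $\mu=1$.
\end{proof}

\section{The Haagerup point \texorpdfstring{$k=11$}{k=11}}\label{sec:k11}

Now $n=9$. Let $d=\frac12(3+\sqrt{13})$ and $d'=\frac12(3-\sqrt{13})$ be the roots of $z^2=1+3z$. Fix any extension of $\sigma_2\colon\zeta_{117}\mapsto\zeta_{117}^2$ to an automorphism of $\C$. It acts on fusion categories through their structure constants, and it exchanges $d$ and $d'$.

\subsection{Structure of \texorpdfstring{$\Rep V_{11}$}{Rep V11}}
Consider modular data with two distinguished labels, four labels $g\in(\Z_9\setminus0)/\pm$ and six labels $l\in(\Z_{13}\setminus0)/\pm$. For $r=\pm\sqrt{13}$, $e\in\Z_9^\times$ and $f\in\Z_{13}^\times$, let $\MD(r;e,f)$ consist of the twists $(1,1,\zeta_9^{eg^2},\zeta_{13}^{fl^2})$ and the $S$-matrix
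\[
\begin{pmatrix}
\frac16-\frac1{2r}&\frac16+\frac1{2r}&\frac13&\frac1r\\[2pt]
\frac16+\frac1{2r}&\frac16-\frac1{2r}&\frac13&-\frac1r\\[2pt]
\frac13&\frac13&\frac23\cos\frac{4\pi egg'}9&0\\[2pt]
\frac1r&-\frac1r&0&-\frac2r\cos\frac{4\pi fll'}{13}
\end{pmatrix}.
\]
The data $\mathcal D^2\Hg_3$ of~\cite[(3.3)]{EG11} is $\MD(\sqrt{13};2,6)$. The labels $a_1$ and $c_{1,j}$ used there are $g=3$ and $g=1+3j$.

\begin{proposition}\label{prop:split}
$\Rep V_{11}\simeq\mathrm{Sem}\boxtimes\cC$ as braided categories, where $\mathrm{Sem}$ is generated by $J$, of dimension $-1$. The simple objects of $\cC$ are
\[
V,\qquad X,\qquad a_g=M_{9-2g,9}\ \ (1\le g\le4),\qquad b_l=M_{13-2l,13}\ \ (1\le l\le6).
\]
Their dimensions are $1$, $3d'+1$, $3d'+2$, $3d'$, and their Frobenius--Perron dimensions are $1$, $3d+1$, $3d+2$, $3d$. The modular data of $\cC$ is $\sigma_2(\mathcal D^2\Hg_3)$.
\end{proposition}

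\begin{proof}
By~\eqref{eq:S}, $\dim J=-1$. Its twist is $e^{2\pi i\cdot27/4}=-i$, so its self-braiding is $i$. Thus $J$ generates $\mathrm{Sem}$, which is nondegenerate and splits off, with its centraliser $\cC$ as complement~\cite{Mu}. A simple module $M$ lies in $\cC$ exactly when $S_{J,M}=-S_{V,M}$, and this gives the list.

The lowest weights of $a_g$ and $b_l$ are congruent to $g^2/9$ and $l^2/13$ modulo $\Z$. Restricting $-\sqrt2\,S$ to $\cC$, we obtain the data $\MD(-\sqrt{13};1,1)$. On the other hand, $\sigma_2\MD(\sqrt{13};2,6)=\MD(-\sqrt{13};4,12)$. These agree after relabelling, because $4=2^2$ and $12\equiv5^2\pmod{13}$.

The dimensions come from the first column of $S$. The column of $JX$ is positive, so the Frobenius--Perron dimension of $M$ is $S_{M,JX}/S_{V,JX}$.
\end{proof}

\subsection{\texorpdfstring{$\cC$}{C} as a Drinfeld centre}
We recall some facts from~\cite[\S3]{DMNO} and~\cite{KO}. Let $A$ be a connected \'etale algebra in $\cC$ with trivial twist. Its modules form a spherical fusion category $\cC_A$. The free module functor is a tensor functor that preserves dimensions, and it is left adjoint to restriction. Writing $\cC_A^{\mathrm{loc}}$ for the local modules, we have
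\begin{equation}\label{eq:FP}
\FP\cC=\FP A\cdot\FP\cC_A=(\FP A)^2\cdot\FP\cC_A^{\mathrm{loc}} .
\end{equation}
A connected \'etale algebra in $\cC_A^{\mathrm{loc}}$ is also one in $\cC$. If $\cC_A^{\mathrm{loc}}$ is trivial, then $\cC\simeq\cZ(\cC_A)$, and the forgetful functor of the centre is the free module functor.

\begin{lemma}\label{lem:ng}
The simple objects of $\cC_U$ are nine invertible local modules $U[g]$, $g\in\Z_9$, with twists $\zeta_9^{g^2}$, and one object $R$ with $\FP R=3d$. For each simple $Z\ne V$ in $\cC$, the free module $Z\boxtimes U$ contains $R$ exactly once.
\end{lemma}

\begin{proof}
The local $U$-modules in $\Rep V$ are the modules of the vertex operator algebra $U$, with the same tensor product~\cite{HKL,CKM}. Changing the conformal vector of a lattice vertex algebra as in \S\ref{sec:alg} affects neither its simple modules nor their fusion rules. So by~\cite{Dong,DL} they are
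\[
U[g]=\bigoplus_{m\in2g/9+2\Z}F_m,\qquad g\in\tfrac12\Z/9\Z,
\]
and they fuse by addition of labels. We have $\ch U[g]=\Lambda_{9-2g,9}$. So $U[g]$ lies in $\cC$ exactly when $g\in\Z_9$, and $U[\pm g]\cong a_g$ as $V$-modules for $1\le g\le4$.

By~\eqref{eq:FP}, $\FP\cC_U=9(3d+2)=9+(3d)^2$. The free module $R=b_1\boxtimes U$ is simple by Lemma~\ref{lem:ver}, and $\FP R=3d$. So there are no other simple objects. By adjunction, $Z\boxtimes U$ has $1$, $2$ or $0$ invertible summands for $Z=X$, $a_g$ or $b_l$. In each case the remaining summands have total Frobenius--Perron dimension $3d$.
\end{proof}

The twists are trivial on the subgroup $3\Z_9$, which has odd order. So
\[
A=U[0]\oplus U[3]\oplus U[6]\cong V\oplus X\oplus2a_3
\]
is a connected \'etale algebra in $\cC_U^{\mathrm{loc}}$, and hence in $\cC$. Put $\cG=\cC_A$. This is the condensation of $\cC_U$ along $3\Z_9$.

\begin{theorem}\label{thm:G}
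$\cC\simeq\cZ(\cG)$ as ribbon categories. The simple objects of $\cG$ are $\xi^i$ and $\xi^i\rho$, $i\in\Z_3$, with the Haagerup--Izumi fusion rules
\begin{equation}\label{eq:HI}
\xi^3=1,\qquad\rho\xi=\xi^{-1}\rho,\qquad\rho^2=1+\rho+\xi\rho+\xi^2\rho .
\end{equation}
Moreover $\dim\rho=d'$, and rotation acts on $\Hom(1,\rho^{\otimes3})$ by a primitive cube root of unity.
\end{theorem}

\begin{proof}
By~\eqref{eq:FP}, $\FP\cC=9(3d+2)^2=(\FP A)^2$. So $\cC\simeq\cZ(\cG)$ and $\FP\cG=3(3d+2)=3+3d^2$. Since $\cC$ has no nontrivial invertible object, its pivotal structure is unique, and the equivalence preserves twists.

\emph{Simple objects.} The free module functor $\Phi\colon\cC_U\to\cG$ satisfies
\[
\Hom(\Phi M,\Phi M')=\bigoplus_{g\in3\Z_9}\Hom(M,M'\otimes U[g]).
\]
So the $U[g]$ map to three invertible objects $\xi^i$. The object $\Phi R$ contains none of these and has a three-dimensional endomorphism algebra, so it is a sum of three distinct simple objects. Every simple object of $\cG$ is a summand of a free module, so these six are all of them. The Frobenius--Perron dimensions $d_i$ of the last three satisfy $\sum d_i=3d$ and $\sum d_i^2=3d^2$. Hence each equals $d$.

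\emph{Fusion rules.} Let $\rho$ be one of them. Since $d^2=1+3d$ and $d$ is irrational, $\rho\rho^*$ and $\rho^*\rho$ each have one invertible and three non-invertible summands. So $\xi\rho\ne\rho\ne\rho\xi$. The non-invertible simple objects are therefore the $\xi^i\rho$, and $\rho\xi=\xi^{\pm1}\rho$.

The algebra $A$ is the object of $\cZ(\cG)$ induced from the unit of $\cG$. The multiplicities of its simple summands are therefore the dimensions of the irreducible representations of the fusion ring of $\cG$~\cite[Theorem~2.13]{Os}. As $a_3$ occurs twice, this ring is not commutative, so $\rho\xi=\xi^{-1}\rho$.

If $\rho^*=\xi^i\rho$, then $\rho=\rho^{**}=\xi^{2i}\rho$, so $\rho$ is self-dual. Conjugation by $\xi$ fixes $\rho^2$ and permutes the $\xi^i\rho$ cyclically. So each of them occurs once in $\rho^2$, which proves~\eqref{eq:HI}.

\emph{Dimension and rotation.} We have $\dim\xi=1$ and $3\dim\rho=\dim b_1=3d'$, so $\dim\cG=3(3d'+2)$. The space $\Hom(1,\rho^{\otimes3})$ is a line, so rotation acts on it by the Frobenius--Schur indicator $\nu_3(\rho)$. By~\cite[Theorem~4.1]{NS},
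\[
\dim\cG\cdot\nu_3(\rho)=\sum_Z\theta_Z^3\,\dim Z\cdot\dim\Hom(Z\boxtimes A,\rho),
\]
where $Z$ runs over the simple objects of $\cC$. By Lemma~\ref{lem:ng}, the last factor is $0$ for $Z=V$ and $1$ otherwise. Now $\sum_{g=1}^4\zeta_3^{g^2}=1+3\zeta_3$, and $\sum_{l=1}^6\zeta_{13}^{3l^2}=\frac12(\sqrt{13}-1)=1-d'$ because $3$ is a square modulo $13$. So the sum is
\[
(3d'+1)+(3d'+2)(1+3\zeta_3)+3d'(1-d')=3(3d'+2)\,\zeta_3 ,
\]
and $\nu_3(\rho)=\zeta_3$.
\end{proof}

\subsection{Identification with the twisted Haagerup category}
A \emph{twisted trivalent category} is a pivotal category $\mathcal T$ with nondegenerate trace pairings, generated by an object $\rho$ and a morphism $1\to\rho^{\otimes3}$ whose rotation eigenvalue $\varpi$ is a primitive cube root of unity. The spaces $\mathcal T_m=\Hom(1,\rho^{\otimes m})$ are required to have dimensions $1,0,1,1$ for $m=0,1,2,3$. We quote the following from Morrison--Peters--Snyder~\cite[\S7, Theorem~D to Proposition~7.9]{MPS}.
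\begin{enumerate}[label=(T\arabic*)]
\item If $\dim\mathcal T_4\le3$, then $\mathcal T$ is a twisted form of $\Rep S_3$, in which $\dim\rho=2$. If $\dim\mathcal T_4=4$, then $\dim\mathcal T_5\ge11$.
\item For each $\varpi$ there is at most one $\mathcal T$ with $\dim\rho=d$, $\dim\mathcal T_4=4$, $\dim\mathcal T_5=11$ and $\dim\mathcal T_6\le40$.
\item It exists, and is the full subcategory on the powers of $\rho$ in a unitary fusion category $\mathcal H_\varpi$ with fusion rules~\eqref{eq:HI}. The two categories $\mathcal H_\varpi$ are Ostrik's twisted Haagerup categories, the de-equivariantisations by $\Z_3$ of the two unitary near-group categories $\Z_9+9$ of~\cite{EG14}.
\end{enumerate}
Let $\cF=\mathcal H_\varpi$ with $\varpi=\sigma_2^{-1}(\nu_3(\rho))$. The dimension count in the next proof is the one used in~\cite{Ev}.

\begin{theorem}\label{thm:ident}
$\cG\simeq\sigma_2\cF$. Hence $\Rep V_{11}\simeq\mathrm{Sem}\boxtimes\cZ(\sigma_2\cF)$ as braided categories, and the unitary modular tensor category $\cZ(\cF)$ has modular data $\mathcal D^2\Hg_3$.
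\end{theorem}

\begin{proof}
In $\cG'=\sigma_2^{-1}\cG$, the object $\rho$ has dimension $d$, and a nonzero morphism $1\to\rho^{\otimes3}$ has rotation eigenvalue $\varpi$. Let $\mathcal P$ be the pivotal subcategory generated by this morphism, and let $\mathcal T$ be its quotient by the radical of the trace pairings. The trace pairings of $\cG'$ are nondegenerate, so $\mathcal T$ is a twisted trivalent category.

By~\eqref{eq:HI}, $\Hom_{\cG'}(1,\rho^{\otimes m})$ has dimension $4$, $11$, $37$ for $m=4,5,6$, and these numbers bound $\dim\mathcal T_m$. By (T1)--(T3), $\mathcal T$ is the full subcategory of $\cF$ on the powers of $\rho$. As $\cF$ and $\cG'$ have the same fusion rules,
\[
\dim\Hom_{\cG'}(1,\rho^{\otimes m})=\dim\mathcal T_m\le\dim\mathcal P_m\le\dim\Hom_{\cG'}(1,\rho^{\otimes m})\qquad\text{for all }m.
\]
So $\mathcal T=\mathcal P$ is also the full subcategory of $\cG'$ on the powers of $\rho$. Every simple object occurs in $\rho^{\otimes3}$, so $\cG'$ and $\cF$ are both the additive and idempotent completion of $\mathcal T$. The remaining assertions follow from Proposition~\ref{prop:split} and Theorem~\ref{thm:G}.
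\end{proof}

\begin{corollary}
Let $\mathcal N$ be the unitary near-group category $\Z_9+9$ with pairing $\langle g,g'\rangle=\zeta_9^{gg'}$. The modular data of $\cZ(\mathcal N)$ is the product of $\mathcal D^2\Hg_3$ and the pointed data on $\Z_9$ with twists $\langle g,g\rangle$. The other unitary category of this type has the complex conjugate data. This is~\cite[Conjecture~2]{EG14} for $\Z_9$.
\end{corollary}

\begin{proof}
We use the description of the tube algebra in~\cite{Iz},~\cite[\S4]{EG14}. The invertible objects of $\cZ(\mathcal N)$ form a modular subcategory with group $\Z_9$ and twists $\langle g,g\rangle$. Its centraliser $\mathcal D$, which is the complementary factor, contains a simple object of twist $\zeta_9^{-1}$.

De-equivariantising $\mathcal N$ along the Lagrangian subgroup $3\Z_9$ of the pointed factor gives a category with centre $\mathcal D$~\cite{DMNO}. By (T3), that category is $\cF$ or its complex conjugate. So $\mathcal D$ has the data $\mathcal D^2\Hg_3$ or its conjugate. Only the first contains the twist $\zeta_9^{-1}$, at $g=2$. The two near-group categories are complex conjugates of each other~\cite{EG14}.
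\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BPZ} A.~A. Belavin, A.~M. Polyakov and A.~B. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, \emph{Nuclear Phys. B} 241 (1984).

\bibitem{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, Tensor categories arising from the Virasoro algebra, \emph{Adv. Math.} 380 (2021).

\bibitem{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295 (2024).

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} 677 (2013).

\bibitem{Dong} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} 161 (1993).

\bibitem{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Birkh\"auser, 1993.

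\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).

\bibitem{Ev} D.~E. Evans, A vertex operator algebra for the S-fold realisation of a non-unitary Haagerup--Izumi modular fusion category, arXiv:2610.26341.

\bibitem{EG11} D.~E. Evans and T. Gannon, The exoticness and realisability of twisted Haagerup--Izumi modular data, \emph{Comm. Math. Phys.} 307 (2011).

\bibitem{EG14} D.~E. Evans and T. Gannon, Near-group fusion categories and their doubles, \emph{Adv. Math.} 255 (2014).

\bibitem{ER} D.~E. Evans and A. Riesen, Vertex operator algebra realizations of untwisted Haagerup--Izumi centers, research announcement, arXiv:2610.32928.

\bibitem{ER2} D.~E. Evans and A. Riesen, Vertex operator algebra realizations of twisted Haagerup--Izumi doubles, working manuscript (2026), as reported in~\cite{ER}.

\bibitem{FF} B.~L. Feigin and D.~B. Fuchs, Representations of the Virasoro algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990.

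\bibitem{Flohr} M. Flohr, $\mathcal W$-algebras, new rational models and completeness of the $c=1$ classification, \emph{Comm. Math. Phys.} 157 (1993).

\bibitem{GK} D. Gang and D. Kim, Generalized non-unitary Haagerup--Izumi modular data from 3D S-fold SCFTs, \emph{J. High Energy Phys.} (2023).

\bibitem{GKL} D. Gang, D. Kim and S. Lee, A non-unitary bulk-boundary correspondence: non-unitary Haagerup RCFTs from S-fold SCFTs, \emph{SciPost Phys.} 17 (2024).

\bibitem{Hu08} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture; Rigidity and modularity of vertex tensor categories, both in \emph{Commun. Contemp. Math.} 10 (2008).

\bibitem{Hu09} Y.-Z. Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, \emph{J. Pure Appl. Algebra} 213 (2009).

\bibitem{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, \emph{Comm. Math. Phys.} 337 (2015).

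\bibitem{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory for generalized modules for a conformal vertex algebra, I--VIII; Part~I in \emph{Conformal Field Theories and Tensor Categories}, Springer, 2014.

\bibitem{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem{Iz} M. Izumi, The structure of sectors associated with Longo--Rehren inclusions II. Examples, \emph{Rev. Math. Phys.} 13 (2001).

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} 171 (2002).

\bibitem{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} 96 (1994).

\bibitem{McR20} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \emph{Math. Z.} 296 (2020).

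\bibitem{McRae} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras, \emph{Camb. J. Math.}; arXiv:2108.01898.

\bibitem{Mi14} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in \emph{Conformal Field Theories and Tensor Categories}, Springer, 2014.

\bibitem{Mi15} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} 335 (2015).

\bibitem{MPS} K. Morrison, E. Peters and N. Snyder, Categories generated by a trivalent vertex, \emph{Selecta Math. (N.S.)} 23 (2017); arXiv:1501.06869.

\bibitem{Mu} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} 87 (2003).

\bibitem{NS} S.-H. Ng and P. Schauenburg, Frobenius--Schur indicators and exponents of spherical categories, \emph{Adv. Math.} 211 (2007).

\bibitem{Os} V. Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015).

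\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996).

\end{thebibliography}
\end{document}
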